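# A short reduction of the Vytnova–Wormell theorem to two explicit inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vytnova and Wormell determined the Hausdorff dimension of the Apollonian gasket to within $10^{-129}$. Their proof consists of an error analysis and a large computation. We replace the error analysis, at full precision, by Bowen's formula, an elementary lemma about three discs, and Cauchy's estimate. All constants are obtained by hand. What remains is to check two inequalities for an explicit finite matrix. **That machine calculation has not been run, so this paper is a complete reduction, not an independent verification of the digits.**

## 1. Introduction

Let $\mathbb D$ be the closed unit disc, and put
$$A_1(z)=\frac{(\sqrt3-1)z+1}{-z+\sqrt3+1},\qquad A_2=e^{2\pi i/3}A_1,\qquad A_3=e^{-2\pi i/3}A_1 .$$
The Apollonian gasket is
$$\mathscr A=\bigcap_k\ \bigcup_{\sigma\in\{1,2,3\}^k}A_{\sigma_1}\circ\dots\circ A_{\sigma_k}(\mathbb D).$$
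Write $\delta=\dim_H\mathscr A$. The main theorem of [VW] states that
$$|\delta-s_0|\le10^{-129},\tag{VW}$$
where
$$\begin{aligned}s_0=1.&3056867280\,4987718464\,5986206851\,0408911060\,2644149646\\&8296446188\,3889969864\,2050296986\,4545216123\,1505387132\\&8079246688\,2421869101\,967305643 .\end{aligned}$$

### Previous results

Boyd [B] proved $1.300197<\delta<1.314534$. Bai and Finch [BF] obtained about 30 decimals, without proof, by discretising an induced transfer operator in the monomials $z^j\bar z^k$.

The proof in [VW] uses:

- spectral theory on Hardy spaces over Bernstein ellipsoids;
- error bounds for multivariate Chebyshev interpolation;
- an Euler–Maclaurin formula, whose derivative and integral terms each need a further quadrature and error bound;
- preliminary computer verifications of domain inclusions and weight bounds.

The final computation took about 90 hours on 30 cores.

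The present record is 259 decimals, due to De Leo [DL]. He reorganises the computation, repairs a missing case distinction in the enclosure theorem of [VW], and confirms their digits. For the gasket he takes the approximation error bounds from [VW].

### Results

Fix $s\in[1,4/3]$ and an integer $N\ge1$. Put
$$\alpha=-\frac{2+3i}{13},\qquad\beta=\frac{23-11i}{26},\qquad\gamma=\frac{72+30i}{169},$$
$$Z_{j,k}=\sum_{n\ge1}(n+\beta)^{-s-j}(n+\bar\beta)^{-s-k}.$$
All powers are principal. Section 5 expresses the numbers $Z_{j,k}$ through real values of the Hurwitz zeta function.

Let $\mathcal P_N$ be the space of real symmetric polynomials $p(x,y)=\sum_{j+k<N}p_{jk}x^jy^k$, and write $|p|_r=\sum|p_{jk}|r^{j+k}$. Define a linear map $M=M_{s,N}$ on $\mathcal P_N$ in three steps. Each of the index pairs $(j,k)$ and $(l,m)$ has sum less than $N$.
$$\begin{aligned}
\sum_{j,k}a_{jk}x^jy^k&=p(\alpha+\gamma x,\ \bar\alpha+\bar\gamma y),\\
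b_{lm}&=2\operatorname{Re}\sum_{j,k}\binom{-s-j}{l}\binom{-s-k}{m}Z_{j+l,k+m}\,a_{jk},\\
(Mp)_{jk}&=\Big(\frac{18}{13}\Big)^s\sum_{l\le j,\ m\le k}3^{l+m}\binom{s+j-1}{j-l}\binom{s+k-1}{k-m}b_{lm}.
\end{aligned}\tag{1}$$

The first theorem turns an approximate eigenvector of $M$, however it was found, into a bound on $\delta$.

**Theorem A.** Let $\mu\in\mathbb R$, and let $p\in\mathcal P_N$ satisfy $2p_{00}>|p|_{2/7}$. Put
$$\varepsilon=\frac{|Mp-\mu p|_{2/7}+540\cdot3^{-N}|p|_{3/4}}{2p_{00}-|p|_{2/7}} .$$
If $\mu>1+\varepsilon$, then $\delta\ge s$. If $\mu<1-\varepsilon$, then $\delta\le s$.

For $N=300$ we have $540\cdot3^{-N}<10^{-140}$. Theorem A replaces the whole error analysis of [VW], and its proof uses none of the four ingredients listed above.

The second theorem removes the choice of $p$ and guarantees that the method reaches the required accuracy. Let $\mathbf 1$ be the constant polynomial, and put
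$$\Lambda_N(s)=\frac{(M^{100N+1}\mathbf 1)_{00}}{(M^{100N}\mathbf 1)_{00}} .$$

**Theorem B.** Let $N\ge300$ and $2\cdot10^9N3^{-N}\le E\le1/10$. Then $\Lambda_N(s)$ is well defined, and
$$\delta\ge s+10E\ \Longrightarrow\ \Lambda_N(s)>1+E\ \Longrightarrow\ \delta\ge s,$$
$$\delta\le s-10E\ \Longrightarrow\ \Lambda_N(s)<1-E\ \Longrightarrow\ \delta\le s .$$

Since $3^{-320}<10^{-152}$, we may take $N=320$ and $E=10^{-140}$.

**Corollary.** The two inequalities
$$\Lambda_{320}(s_0-10^{-129})>1+10^{-140},\qquad\Lambda_{320}(s_0+10^{-129})<1-10^{-140}\tag{C}$$
imply (VW). Conversely, they hold whenever $|\delta-s_0|\le10^{-129}-10^{-139}$.

These three statements are proved in full below. I have not evaluated (C), nor produced high-precision polynomials for Theorem A. One of these two finite calculations is still needed to complete a new proof of (VW).

### Sources of the ideas

Inducing for the gasket is due to Mauldin and Urbański [MU2], and monomials were used for it in [BF]. Summing infinitely many branches by zeta values is familiar from the Gauss map [M, PV]. The use of a positive test function is the Collatz–Wielandt principle, applied to dimensions in [FN, PV, VW]. Section 4 uses an argument of Doeblin–Fortet type.

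What is new is the coordinate in Lemma 1, in which every estimate can be done by hand, and the resulting explicit bounds for (1).

The one non-elementary result used in the proofs is the following. It is also the starting point of [VW].

**Bowen's formula** ([MU1, Theorem 3.15]). *Let $X\subset\mathbb C$ be the closure of a bounded Lipschitz domain, and let $V\supset X$ be open and connected. Consider countably many injective holomorphic maps $V\to V$. For a finite word $\omega$, let $\psi_\omega$ denote the corresponding composition. Assume that:*

- *the maps send $X$ into $X$, with a common Lipschitz constant less than $1$;*
- *the images of $\operatorname{int}X$ are pairwise disjoint;*
- *$|\psi_\omega'(x)/\psi_\omega'(y)|$ is bounded uniformly in $\omega$ and in $x,y\in V$.*

*Let $J$ be the set of points $\bigcap_k\psi_{\omega_1\dots\omega_k}(X)$, over all infinite words. Then*
$$\dim_HJ=\inf\{s\ge0:\lambda(s)<1\},\qquad\lambda(s)=\lim_{k\to\infty}\Big(\sum_{|\omega|=k}\sup_X|\psi_\omega'|^s\Big)^{1/k}.$$

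## 2. Three discs

The coordinate $w=\frac{\sqrt3}2\,\frac{1+z}{1-z}$ takes $\mathbb D$ to $H=\{\operatorname{Re}w\ge0\}\cup\{\infty\}$. Since
$$\frac1{1-A_1(z)}=\frac1{1-z}+\frac1{\sqrt3},$$
the map $A_1$ becomes $T(w)=w+1$. The cube roots of unity become $\infty$ and $\pm i/2$. The two rotations permute these points cyclically, so they become
$$R^\pm(w)=\mp\frac i2+\frac1{w\mp i/2}.$$

We use the maps $R^\pm T^n$ for $n\ge1$, and the square
$$Q=\{0\le\operatorname{Re}w\le1,\ |\operatorname{Im}w|\le\tfrac12\}.$$
Change coordinate once more:
$$x=\frac{2w-1}{2w+5},\qquad\text{so that}\qquad u:=w-\frac12=\frac{3x}{1-x}.$$
Let $X$ and $\psi_n^\pm$ be $Q$ and $R^\pm T^n$ in the coordinate $x$. Note that $0\in X$.

With $\tau=u+n$ we have $2R^+T^n(w)=-i+4/(2\tau+1-i)$. Therefore
$$\psi_n^+(x)=\frac{1-(1+i)\tau}{4-3i+(5-i)\tau}=\alpha+\frac{\gamma}{u+n+\beta}.\tag{2}$$
Since $|\gamma|=6/13$,
$$|(\psi_n^+)'(x)|=\frac{18/13}{|1-x|^2\,|u+n+\beta|^2}.\tag{3}$$
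Also $\psi_n^-=\overline{\psi_n^+}$, where $\bar\psi$ denotes the map $y\mapsto\overline{\psi(\bar y)}$. For a word $\omega$ in these generators, put $c_\omega=|\psi_\omega'(0)|$.

**Lemma 1.**

(a) $X$ lies in the disc $|x|\le2/7$. The generators map $\operatorname{int}X$ to pairwise disjoint subsets of itself.

(b) Each generator maps the disc $|x|\le6/7$, and also the image of $H$, into $|x|<3/4$.

(c) For every word, $|\psi_\omega'(x)|=c_\omega|1-\xi_\omega x|^{-2}$ with $|\xi_\omega|\le1$.

(d) $\max_{|\omega|=1}c_\omega=36/97$ and $\sum_{|\omega|=1}c_\omega\le2$. On $|x|\le2/7$ we have $|(\psi_n^\pm)'|<3/4$.

*Proof.* (a) On $Q$ we have $|2w-1|\le\sqrt2$ and $|2w+5|\ge5$, and $\sqrt2/5<2/7$.

The squares $T^n(\operatorname{int}Q)$ are disjoint and lie in the half-strip $\operatorname{Re}w>1$, $|\operatorname{Im}w|<1/2$. There $1/(w-i/2)$ lies in the upper half of the open disc with diameter $[0,1]$. So $R^+$ maps the half-strip injectively into the open lower half of $Q$. By symmetry, $R^-$ maps it into the open upper half.

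(b) If $|x|\le6/7$, then $\operatorname{Re}\frac1{1-x}\ge\frac7{13}$, so $\operatorname{Re}u\ge-\frac{18}{13}$. This last inequality also holds on $H$. It gives
$$\operatorname{Re}(u+n+\beta)\ge-\tfrac{18}{13}+1+\tfrac{23}{26}=\tfrac12,$$
and hence $|(u+n+\beta)^{-1}-1|\le1$, which is also true at $u=\infty$. By (2),
$$|\psi_n^+(x)|\le|\alpha+\gamma|+|\gamma|=\frac1{\sqrt{13}}+\frac6{13}<\frac27+\frac6{13}<\frac34 .$$
The bound for $\psi_n^-$ follows by symmetry.

(c) The disc $|x|<1$ is the half-plane $\operatorname{Re}w>-1$. Each $T^n$ maps it into $\operatorname{Re}w>0$, which $R^\pm$ preserve. So $\psi_\omega$ is a Möbius map with no pole in $|x|<1$.

(d) For $\psi_n^\pm$, formula (3) gives $c_\omega=\frac{18}{13}|n+\beta|^{-2}$. This is largest for $n=1$, where it equals $36/97$. By convexity,
$$\sum_{|\omega|=1}c_\omega\le\frac{36}{13}\int_{1/2}^\infty\Big(t+\frac{23}{26}\Big)^{-2}dt=2 .$$
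The last claim follows from (c), since $\frac{36}{97}\cdot\frac{49}{25}<\frac34$. ∎

By Lemma 1, Bowen's formula applies with $V=\{|x|<6/7\}$. The chain rule also gives $c_\omega\le(3/4)^{|\omega|}$.

We check that $\dim_HJ=\delta$. The gasket is the union, over infinite words in $T,R^+T,R^-T$, of the intersections of the corresponding nested images of $H$. There are countably many words ending in $TTT\cdots$. Each gives one point, because $\bigcap_kT^kH=\{\infty\}$.

Every other word has the form
$$T^j(R^\pm T^{n_1})(R^\pm T^{n_2})\cdots .$$
By (c), the set $\psi_\omega(\{|x|\le3/4\})$ has diameter at most $24c_\omega$, which tends to $0$ as $|\omega|\to\infty$. By (b), the nested images of $H$ therefore shrink to a point. Since $Q\subset H$, it is the corresponding point of $T^jJ$.

Thus, up to a countable set and a Möbius change of coordinate, $\mathscr A=\bigcup_{j\ge0}T^jJ$. Hence
$$\delta=\inf\{s\ge0:\lambda(s)<1\},\qquad\lambda(s+t)\le(3/4)^t\lambda(s)\quad(t\ge0).\tag{4}$$
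In particular, $\lambda(s)>1$ implies $\delta\ge s$, and $\lambda(s)<1$ implies $\delta\le s$.

## 3. Proof of Theorem A

Fix $s\in[1,4/3]$ and write $\lambda=\lambda(s)$. For bounded functions on $X$, put
$$Lf=\sum_{|\omega|=1}|\psi_\omega'|^s\,f\circ\psi_\omega,\qquad z_k=(L^k\mathbf 1)(0)=\sum_{|\omega|=k}c_\omega^s .$$
By Lemma 1(c), $z_k^{1/k}\to\lambda$. If $f$ lies between two positive constants, then
$$af\le L^kf\le bf\ \text{ on }X\quad\Longrightarrow\quad a\le\lambda^k\le b.\tag{5}$$
To see this, iterate the inequalities using the positivity of $L$, evaluate at $0$, and take roots. The lower bound is trivial if $a\le0$.

Now let $f(x,y)$ be bounded and holomorphic on the bidisc $|x|,|y|<3/4$, with supremum norm $\|f\|$. We view $f$ as a function on $X$ by setting $y=\bar x$. By Lemma 1, $L$ acts on such functions, and
$$(L^kf)(x,y)=\sum_{|\omega|=k}c_\omega^s\,(1-\xi_\omega x)^{-s}(1-\bar\xi_\omega y)^{-s}f\big(\psi_\omega(x),\bar\psi_\omega(y)\big).\tag{6}$$
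For $k=1$ this is the definition. For larger $k$, both sides are holomorphic and agree on $y=\bar x$ by the chain rule, so they are equal.

Let $\Pi$ denote truncation of the Taylor series at $(0,0)$ to total degree less than $N$.

**Lemma 2.** We have
$$\sup_X|Lf-\Pi Lf|\le540\cdot3^{-N}\|f\|,\qquad\|Lf-\Pi Lf\|\le2880\,(7/8)^N\|f\|.$$

*Proof.* By (6) and Lemma 1(b)–(d), $Lf$ is holomorphic on $|x|,|y|<6/7$. It is bounded there by $2\cdot7^{8/3}\|f\|\le360\|f\|$.

Apply Cauchy's estimate to $t\mapsto(Lf)(tx,ty)$. For $|x|,|y|\le r$, it bounds the homogeneous part of $Lf$ of degree $d$ by $360(7r/6)^d\|f\|$. Sum over $d\ge N$, first with $r=2/7$ and then with $r=3/4$. ∎

**Lemma 3.** On $\mathcal P_N$ we have $\Pi L=M$.

*Proof.* Put $v=3y/(1-y)$. By (2), (3) and the first line of (1), the branches $\psi_n^+$ contribute to $Lp$ the function
$$\Big(\frac{18}{13}\Big)^s(1-x)^{-s}(1-y)^{-s}\sum_{j,k}a_{jk}\sum_{n\ge1}(u+n+\beta)^{-s-j}(v+n+\bar\beta)^{-s-k}.$$
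Since $p$ is real, the branches $\psi_n^-$ contribute the series with conjugate coefficients. Since $p$ is symmetric, exchanging $x$ and $y$ exchanges the two contributions. So $\Pi Lp\in\mathcal P_N$.

Expand by the binomial theorem in $u$ and $v$. The sums converge absolutely for $|u|,|v|<1$, and give
$$Lp=\Big(\frac{18}{13}\Big)^s(1-x)^{-s}(1-y)^{-s}\sum_{l,m\ge0}b_{lm}u^lv^m,$$
with $b_{lm}$ given by the second line of (1). Finally,
$$(1-x)^{-s}u^l=3^lx^l(1-x)^{-s-l}=3^l\sum_{j\ge l}\binom{s+j-1}{j-l}x^j .$$
This gives the third line of (1). Terms with $l+m\ge N$ do not affect $\Pi Lp$. ∎

*Proof of Theorem A.* On $X$ the polynomial $p$ is real, and $p\ge2p_{00}-|p|_{2/7}>0$. Also $\|p\|\le|p|_{3/4}$. By Lemmas 2 and 3,
$$|Lp-\mu p|\le|Mp-\mu p|_{2/7}+540\cdot3^{-N}|p|_{3/4}\le\varepsilon p\qquad\text{on }X .$$
By (5), $|\lambda-\mu|\le\varepsilon$. Now apply (4). ∎

## 4. Proof of Theorem B

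This section is not needed for a verification based on Theorem A. We shall prove
$$|\Lambda_N(s)-\lambda|\le2\cdot10^9N3^{-N}.\tag{7}$$

**Step 1: growth bounds.** We have $(7/9)^{8/3}>\frac12$ and $(7/5)^{8/3}<\frac52$. So Lemma 1(c) gives
$$\tfrac12z_k\le L^k\mathbf 1\le\tfrac52z_k\qquad\text{for }|x|\le2/7,\ y=\bar x .$$
By (5), (6) and $4^{8/3}<40.5$, it follows that
$$\tfrac12z_k\le\lambda^k\le\tfrac52z_k,\qquad\|L^kf\|\le81\lambda^k\|f\|.\tag{8}$$
In particular, $\lambda\ge z_1/2\ge(36/97)^{4/3}>1/4$. Also $L\mathbf 1\le5$ on the disc $|x|\le2/7$, so $z_{k+1}\le5z_k$.

**Step 2: convergence for $L$.** Put $q_k=L^{k+1}\mathbf 1/L^k\mathbf 1$, and let $\ell_k$ be its Lipschitz constant on $X$. Then $|q_k-q_k(0)|\le\frac27\ell_k$ on $X$. Applying (5) to $f=L^k\mathbf 1$ gives
$$|z_{k+1}/z_k-\lambda|\le\tfrac27\ell_k .$$

For words $\omega$ of length $10$, put
$$g_\omega=|\psi_\omega'|^s\,(L^k\mathbf 1)\circ\psi_\omega,\qquad\pi_\omega=\frac{g_\omega}{\sum_{|\omega'|=10}g_{\omega'}} .$$
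Then $\sum\pi_\omega=1$ and $q_{k+10}=\sum\pi_\omega\cdot(q_k\circ\psi_\omega)$.

By the chain rule and Lemma 1(c), each $g_\omega$ is a positive combination of functions $|1-\xi x|^{-2s}$ with $|\xi|\le1$. The logarithmic derivative of such a function in a unit direction $e$ is $2s\operatorname{Re}\frac{e\xi}{1-\xi x}$. For $|x|\le2/7$,
$$\Big|\frac{\xi}{1-\xi x}-\frac{\bar x}{1-|x|^2}\Big|=\frac1{1-|x|^2}\Big|\frac{\xi-\bar x}{1-\xi x}\Big|\le\frac{49}{45}.$$
Hence, for fixed $x$ and $e$, all the numbers $G_\omega=\partial_e\log g_\omega$ lie in one interval of half-length $h=\frac83\cdot\frac{49}{45}$. Their standard deviation under the weights $\pi_\omega$ is at most $h$, so
$$\sum_\omega|\partial_e\pi_\omega|=\sum_\omega\pi_\omega\Big|G_\omega-\sum_{\omega'}\pi_{\omega'}G_{\omega'}\Big|\le h .$$
Integrating along a segment in the disc gives $\sum|\pi_\omega(x)-\pi_\omega(x')|\le h|x-x'|$.

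For $x,x'\in X$, write
$$\begin{aligned}q_{k+10}(x)-q_{k+10}(x')={}&\sum\pi_\omega(x)\big[q_k(\psi_\omega x)-q_k(\psi_\omega x')\big]\\&+\sum\big[\pi_\omega(x)-\pi_\omega(x')\big]\big[q_k(\psi_\omega x')-q_k(0)\big].\end{aligned}$$
This yields
$$\ell_{k+10}\le\Big(\big(\tfrac34\big)^{10}+\tfrac27h\Big)\ell_k\le0.89\,\ell_k .$$
The formula for the logarithmic derivative also gives $\ell_0\le5\cdot\frac83\cdot\frac75<21$. Since $0.89^{10}<1/3$, we obtain
$$|z_{100N+1}/z_{100N}-\lambda|\le6\cdot3^{-N}.\tag{9}$$

**Step 3: replacing $L$ by $M$.** We allow for rounding. Let $P_0=\mathbf 1,P_1,P_2,\dots$ be any sequence in $\mathcal P_N$ such that
$$|P_{j+1}-MP_j|_{3/4}\le3^{-N}|P_j(0)|.\tag{10}$$
The exact iterates $P_j=M^j\mathbf 1$ are one example.

Put $D_j=P_{j+1}-LP_j$ and $\theta=2881(7/8)^N$. Lemmas 2 and 3 give
$$\|D_j\|\le\theta\|P_j\|,\qquad\sup_X|D_j|\le541\cdot3^{-N}\|P_j\|.$$
By the definition of $D_j$,
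$$P_m=L^m\mathbf 1+\sum_{j<m}L^{m-1-j}D_j.\tag{11}$$

Let $m\le100N+1$. Since $N\ge300$, we have $m\theta<10^{-9}$. We claim that $\|P_m\|\le100\lambda^m$. If this holds for all smaller indices, then (8), (11) and $\lambda>1/4$ give
$$\|P_m\|\le(81+81\cdot4\cdot100\,m\theta)\lambda^m\le100\lambda^m .$$

Now evaluate (11) at $0$. Using $|(L^kD_j)(0)|\le z_k\sup_X|D_j|$ and (8),
$$|P_m(0)-z_m|\le m\cdot2\lambda^{m-1}\cdot54100\cdot3^{-N}\le\eta z_m,\qquad\eta=1.1\cdot10^8N3^{-N}.$$
The last inequality uses $2\lambda^{m-1}\le8\lambda^m\le20z_m$ and $m\le101N$.

In particular $P_m(0)>0$. The ratio $P_{100N+1}(0)/P_{100N}(0)$ differs from $z_{100N+1}/z_{100N}$ by at most $10\eta/(1-\eta)\le11\eta$. Together with (9), this proves (7). It also proves (7) for every rounded iteration satisfying (10).

**Step 4: conclusion.** By (7), $|\Lambda_N(s)-\lambda(s)|\le E$. The two right-hand implications of Theorem B now follow from (4).

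For the other two, put $t=10E\le1$. By (4), $\lambda(s')\ge1$ for $s'<\delta$ and $\lambda(s')<1$ for $s'>\delta$. Compare $\lambda(s)$ with $\lambda(s')$ using the inequality in (4), and let $s'\to\delta$. This gives
$$\delta\ge s+t\ \Longrightarrow\ \lambda(s)\ge(4/3)^t\ge1+t/4,$$
$$\delta\le s-t\ \Longrightarrow\ \lambda(s)\le(3/4)^t\le1-t/4 .$$
Since $t/4>2E$, the theorem follows. ∎

## 5. The remaining calculation

For rational $s$, everything in (1) lies in $\mathbb Q(i)$ except $(18/13)^s$ and the numbers $Z_{j,k}$ with $j+k\le2N-2$. These need to be enclosed only once for each $s$.

Put $\sigma=2s+j+k$, and write
$$(1-it)^{-s-j}(1+it)^{-s-k}=\sum_{l\ge0}h_lt^l .$$
We have $n+\beta=\nu(1-it)$ with $\nu=n+\frac{23}{26}$ and $t=\frac{11}{26\nu}\le\frac{11}{49}$. Hence
$$Z_{j,k}=\sum_{l\ge0}h_l\Big(\frac{11}{26}\Big)^l\zeta\Big(\sigma+l,\frac{49}{26}\Big),$$
where $\zeta(\sigma,a)=\sum_{n\ge0}(n+a)^{-\sigma}$ is the Hurwitz zeta function.

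Cauchy's estimate on $|t|=1/2$ gives $|h_l|\le2^{\sigma+l}$. Since $\zeta(2,49/26)<1$ and $11/49<1/4$, the $l$-th term has modulus at most $2^{\sigma-l}$. Rigorous evaluation of $\zeta$ is a standard library operation, based on the classical scalar Euler–Maclaurin formula [J].

Only the case $k=0$ needs this series, because
$$Z_{k,j}=\overline{Z_{j,k}},\qquad\frac{11i}{13}Z_{j+1,k+1}=Z_{j+1,k}-Z_{j,k+1}.$$

The matrix $M$ need not be stored. Write $(s)_j$ for the rising factorial. The identities
$$\binom lj=\frac{l!}{j!\,(l-j)!},\qquad\binom{-s-j}{l}=\frac{(-1)^l(s)_{j+l}}{(s)_j\,l!},\qquad\binom{s+j-1}{j-l}=\frac{(s)_j}{(s)_l\,(j-l)!}$$
show that each line of (1) is a two-dimensional convolution between two diagonal rescalings. One application of $M$ therefore takes $O(N^2\log N)$ arithmetic operations by fast Fourier transform, and $N$ is proportional to the number $D$ of digits sought. The collocation operator of [VW, DL] takes on the order of $D^5$ operations per application [DL, §3]. This compares operation counts only: the sums in (1) involve cancellation and need extra working precision.

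To finish a proof of (VW), it suffices to do either of the following at both values $s=s_0\pm10^{-129}$.

1. Find an approximate leading eigenvector of $M$ by any method. Apply (1) to it once in interval arithmetic, and check the relevant inequality of Theorem A.
2. Iterate (1) with $N=320$, keeping the rounding errors within (10), and check (C).

As a guide for implementation, uncertified hand calculation at $s=1.3056867$ gives leading eigenvalues of about $0.995$, $0.996$ and $0.999$ for $N=1,2,3$. These values are not used in any proof.
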